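\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\cO{{\mathscr O}}
\def\cJ{{\mathscr J}}
\def\phi{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\thanks{{\it Mathematics Subject Classification (2020)}: 14J70, 32Q45}
\keywords{Projective hypersurfaces; maps of maximal rank; jet differentials; slanted vector fields.}
\title[Partial jets and holomorphic mappings]{Partial $2$-jets and holomorphic mappings from $\C^2$ into hypersurfaces of $\bP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

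\begin{abstract}
Pacienza and Rousseau proved that a very general hypersurface of degree $d\geq 93$ in $\bP^4$ receives no holomorphic map of maximal rank from $\C^2$. We give a short proof, valid for $d\geq 68$. It uses only one of the three second derivatives of the map. The existence of a differential equation then follows from the quadratic relation in the cohomology of a $\bP^1$-bundle, and the vector fields needed to differentiate that equation can be written down directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper concerns holomorphic maps $f:\C^p\to X$ into a projective manifold which have \emph{maximal rank}, meaning that $df$ is injective at some point. The guiding question comes from the work of Green and Griffiths \cite{GG}.

\begin{conjecture}
If $X$ is of general type, no holomorphic map $\C^p\to X$ has Zariski dense image.
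\end{conjecture}

When $p=\dim X$, maps of maximal rank are excluded by a theorem of Kobayashi and Ochiai \cite{KO}. When $p=1$, Rousseau \cite{Rou} proved the conjecture for generic hypersurfaces of degree $d\geq 593$ in $\bP^4$, and Diverio and Trapani \cite{DT} showed that these contain no entire curve. A recent preprint of Guo, Hou and Xie \cite{GHX} reaches the optimal degree for almost every hypersurface of large dimension. As its authors point out, a statement of full measure does not by itself cover the very general hypersurface.

For intermediate values of $p$, Pacienza and Rousseau \cite{PR} developed a version of Demailly's theory of jets \cite{De}; see also Etesse \cite{Et1}, who treats Fermat hypersurfaces. The main theorem of \cite{PR} excludes maps of maximal rank from $\C^2$ to a very general hypersurface of degree $d\geq 93$ in $\bP^4$. To our knowledge theirs is the only proof in this range of degrees. Our purpose is to give a simpler one, which also lowers the bound.

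\begin{theorem}\label{thm:main}
If $X\subset\bP^4$ is a very general hypersurface of degree $d\geq 68$, then every holomorphic map $\C^2\to X$ has rank at most one at each point.
\end{theorem}

Like \cite{PR}, we follow the strategy of Siu \cite{Siu}, made effective by P\u aun \cite{Pau}: find one differential equation for $f$, and differentiate it along vector fields on the universal family. The simplification comes from discarding information. If $(s,t)$ are the coordinates of $\C^2$, we keep only the derivatives $\partial_s$, $\partial_t$ and $\partial_s^2$. This has three effects.

\begin{enumerate}
\item[(i)] The resulting jets are compactified by a $\bP^1$-bundle, whose cohomology relation is a product of two linear factors. The Morse inequality can be read off this relation, and no intersection number has to be evaluated. This replaces the tower of Grassmannians, the effective locus, the inductive construction of nef bundles and the computer calculation of \cite{PR}.
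\item[(ii)] The group $GL_5$ has a dense orbit on such jets. So one obtains enough vector fields, with pole order $3$ instead of $7$, without solving a linear system.
\item[(iii)] Once a common factor has been removed from the equation, the number of differentiations needed is at most its degree in $\partial_tf$.
\end{enumerate}

Several other ideas are borrowed. The use of algebraic Morse inequalities to produce jet differentials is due to Diverio \cite{Div}, and our $\bP^1$-bundle is an analogue of the second Demailly--Semple bundle of a surface \cite{De}. Removing a common factor by means of the Picard group is a device of Demailly and El Goul \cite{DEG} and of Diverio and Trapani \cite{DT}. Twisted jet differentials are described in homogeneous coordinates by Etesse \cite{Et2}. Vector fields on the universal hypersurface go back to Voisin \cite{Voi}. For $2$-jets of curves, fields of pole order $3$ appear in \cite{Pau} and are exploited by Cui, Hou, Liu and Xie \cite{CHLX}.

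We use no result of \cite{PR} and quote no theorem on jet differentials or slanted vector fields. Besides textbook algebraic geometry, we need the basic Nevanlinna theory of $\C^2$ and the numerical criterion for bigness. As in \cite{PR}, the theorems of Ein and of Kobayashi and Ochiai dispose of maps whose image lies in an algebraic surface. Each of these results is stated where it is used.

In \S\ref{S:jets} we define partial jets and differential operators, and prove two lemmas on the zeros of an operator. In \S\ref{S:deg} we show that operators of negative degree annihilate Zariski dense maps, and in \S\ref{S:pos} we construct such an operator. The vector fields and the proof of Theorem \ref{thm:main} are in \S\ref{S:P4}.

\section{Partial jets of holomorphic maps and differential operators}\label{S:jets}

\subsection{The space of partial jets}
Let $V=\C^5$, and let $F$ be a form of degree $d\geq3$ on $V$ defining a smooth hypersurface $X\subset\bP^4$. We write $F'(x)$ and $F''(x)$ for the first two derivatives of $F$ at $x$, viewed as a linear and a bilinear form. Let
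$$C=\{x\in V\setminus\{0\}: F(x)=0\}$$
be the punctured cone over $X$, and let $H_x=\ker F'(x)$ be its tangent hyperplane at $x$. Euler's formula gives
\begin{equation}\label{eq:euler}
x\in H_x,\qquad F''(x)(x,\cdot)=(d-1)F'(x).
\end{equation}

Line bundles on $\C^2$ are trivial, so every holomorphic map $f:\C^2\to X$ has a holomorphic lift $\phi:\C^2\to C$. The \emph{partial jet} of $\phi$ is
$$j\phi=(\phi,\ \partial_s\phi,\ \partial_t\phi,\ \partial_s^2\phi).$$
It takes values in the variety $J$ of quadruples $j=(x,u,v,w)\in V^4$ such that
\begin{equation}\label{eq:J}
x\in C,\qquad u,v\in H_x,\qquad F'(x)w+F''(x)(u,u)=0 .
\end{equation}
Equivalently, $x\neq0$ and
\begin{equation}\label{eq:J2}
F\big(x+su+tv+\tfrac12s^2w\big)\equiv0 \mod (s^3,st,t^2).
\end{equation}

Let $B=\{(x,u):x\in C,\ u\in H_x\}$ be the tangent bundle of $C$. It has dimension $8$. The projection $\pi:J\to B$ is a Zariski locally trivial bundle of affine spaces, the fiber through $(x,u,v,w)$ being $H_x\times(w+H_x)$. In particular $B$ and $J$ are smooth and irreducible.

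We denote by $J^\circ\subset J$ the open set where $x,u,v$ are linearly independent. Its complement is the locus where two vectors of the $3$-dimensional space $H_x/\C x$ are dependent, so it has codimension $2$.

\subsection{Differential operators}
Let $\Gamma\subset GL_4$ be the group of upper triangular matrices $\gamma$ whose diagonal entries are all equal, and call this common entry $\lambda(\gamma)$. View $j$ as a $5\times4$ matrix. Then $j\gamma$ is obtained by multiplying $x,u,v,w$ by $\lambda(\gamma)$ and adding to each vector a combination of the preceding ones. By \eqref{eq:euler}, this action preserves $J$.

\begin{definition}
An \emph{operator of degree} $\delta\in\Z$ is a regular (algebraic) function $P$ on $J$ such that
\begin{equation}\label{eq:inv}
P(j\gamma)=\lambda(\gamma)^\delta P(j)\qquad\text{for all }j\in J,\ \gamma\in\Gamma .
\end{equation}
It has \emph{weight} $m$ if it is moreover homogeneous of degree $m$ in $v$.
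\end{definition}

If $h$ is a local nonvanishing holomorphic function on $\C^2$, the Leibniz rule gives $j(h\phi)=(j\phi)\gamma$ with $\lambda(\gamma)=h$. Hence
\begin{equation}\label{eq:gauge}
P\big(j(h\phi)\big)=h^\delta P(j\phi).
\end{equation}
In the usual language, $P$ is a jet differential on $X$ with values in $\cO_X(\delta)$.

\subsection{Common factors and multiplicities}
To an operator $P$ we attach the set
$$Z(P)=\{(x,u)\in B:\ P\text{ vanishes identically on }\pi^{-1}(x,u)\}.$$
It is Zariski closed, and stable under $(x,u)\mapsto(\lambda x,\lambda u+ax)$ for $\lambda\in\C^*$, $a\in\C$.

\begin{lemma}\label{lem:factor}
If there is a nonzero operator $Q$ of weight $m$ and degree $\delta$, then there is an operator $P$ of weight $m$ and degree at most $\delta$ with $\dim Z(P)\leq6$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the largest effective divisor on $B$ with $\pi^*\Delta\leq\dv(Q)$. By the Lefschetz theorem $\Pic X$ is generated by $\cO_X(1)$, so $\Pic B=\Pic C=0$. Thus $\Delta=\dv(g)$ for a regular function $g$ on $B$. The function $P=Q/(g\circ\pi)$ is regular and homogeneous of degree $m$ in $v$. It does not vanish identically over any prime divisor of $B$.

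If $Q(j)\neq0$, then $\gamma\mapsto g(\pi(j\gamma))$ is a regular function without zeros on $\Gamma\simeq\C^*\times\C^6$. It is therefore equal to $\lambda(\gamma)^kg(\pi(j))$ for an integer $k$, which is independent of $j$ because $\{Q\neq0\}$ is connected. So $P$ is an operator of degree $\delta-k$, and $\dim Z(P)\leq6$.

It remains to see that $k\geq0$; this is a form of Sakai's vanishing theorem \cite{Sak}. The equations $F(x)=F'(x)u=0$ define in $V^2$ a complete intersection of dimension $8$. It is the union of the smooth open set $B$ and the $5$-dimensional set $\{x=0\}$, so it is normal by Serre's criterion, and $g$ extends to it. Hence $g$ is the restriction of a polynomial, and $k\geq0$.
\end{proof}

\begin{lemma}\label{lem:mult}
If an operator $P$ of weight $m$ vanishes to order greater than $m$ at a point $(x,u,v,w)\in J^\circ$, then $(x,u)\in Z(P)$.
\end{lemma}

\begin{proof}
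By \eqref{eq:inv}, $P$ also vanishes to order greater than $m$ at $(x,u,v,w+av)$, for every $a\in\C$. The polynomial $v'\mapsto P(x,u,v',w+av)$ on $H_x$ has degree at most $m$, so it is zero. Using \eqref{eq:inv} again,
$$P(x,u,v',w')=0\qquad\text{for } v'\in H_x,\quad w'\in w+\langle x,u,v,v'\rangle .$$
For general $v'$ we have $\langle x,u,v,v'\rangle=H_x$. So $P$ vanishes on a dense subset of $\pi^{-1}(x,u)$.
\end{proof}

\section{Differential equations for Zariski dense maps}\label{S:deg}

We write $\int_r$ for the mean over the sphere of radius $r$ in $\C^2$, and $T(r,g)$ for the Nevanlinna characteristic of a meromorphic function $g$. We need Vitter's lemma on the logarithmic derivative \cite{Vit} and the classical criterion for rationality; see \cite[Chapters 2 and 3]{NW}.

\begin{lemma}\label{lem:ldl}
Let $g$ be a nonconstant meromorphic function on $\C^2$.
\begin{enumerate}
\item[(i)] For every partial derivative $D$, of any order,
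$$\int_r\log^+|Dg/g|=O\big(\log^+T(r,g)+\log r\big)$$
as $r\to\infty$ outside a set of finite measure.
\item[(ii)] If $\liminf_{r\to\infty}T(r,g)/\log r<\infty$, then $g$ is rational.
\end{enumerate}
\end{lemma}

The next statement is a case of the fundamental vanishing theorem for jet differentials; compare \cite[\S3]{PR}. We prove it by the standard Nevanlinna argument, as in \cite{SY} and \cite{Et1}.

\begin{theorem}\label{thm:van}
Let $f:\C^2\to X$ be a holomorphic map with Zariski dense image, and let $\phi$ be a lift of $f$. Then $P(j\phi)\equiv0$ for every operator $P$ of degree $\delta<0$.
\end{theorem}

\begin{proof}
Write $\phi=(\phi_0,\dots,\phi_4)$, $\|\phi\|=\max_i|\phi_i|$ and $T(r)=\int_r\log\|\phi\|$. For $k\neq i$ the function $g_{ki}=\phi_k/\phi_i$ is nonconstant, and $T(r,g_{ki})\leq T(r)+O(1)$.

On the affine open set $\{x_i\neq0\}$ of $J$, the function $P$ is a polynomial in $x,u,v,w$ and $1/x_i$. By \eqref{eq:gauge}, it follows that $\phi_i^{-\delta}P(j\phi)=P(j(\phi/\phi_i))$ is a polynomial in the $g_{ki}$ and the $Dg_{ki}$, where $D\in\{\partial_s,\partial_t,\partial_s^2\}$. At each point of $\C^2$ choose $i$ with $|\phi_i|=\|\phi\|$. Then $|g_{ki}|\leq1$ and $|Dg_{ki}|\leq|Dg_{ki}/g_{ki}|$. So there is a constant $c$ such that, almost everywhere,
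$$\log|P(j\phi)|+|\delta|\log\|\phi\|\ \leq\ c+c\sum_{k\neq i}\sum_D\log^+|Dg_{ki}/g_{ki}| .$$

Suppose that the entire function $P(j\phi)$ is not identically zero. Then $\int_r\log|P(j\phi)|$ is bounded below for $r\geq1$, by subharmonicity. Taking means and using Lemma \ref{lem:ldl}(i), we get $T(r)\leq O(\log^+T(r)+\log r)$, hence $T(r)=O(\log r)$, outside a set of finite measure. By Lemma \ref{lem:ldl}(ii) the map $f$ is rational. Its image then lies in a subvariety of dimension at most $2$, contrary to the hypothesis.
\end{proof}

\section{Positivity on a $\bP^1$-bundle and existence of operators}\label{S:pos}

This section is devoted to the following result.

\begin{theorem}\label{thm:exist}
If $X$ is smooth of degree $d\geq68$, then for some $m\geq1$ there is a nonzero operator of weight $m$ and degree $-3m-1$.
\end{theorem}

The tool is the algebraic Morse inequality of Siu and Trapani.

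\begin{theorem}[{\cite{Tra}, \cite[Theorem 2.2.15]{Laz}}]\label{thm:morse}
Let $L_1$ and $L_2$ be nef divisors on a projective manifold of dimension $n$. If $L_1^n>nL_1^{n-1}L_2$, then $L_1-L_2$ is big.
\end{theorem}

\subsection{A compactification of the partial jets}
Let $Y$ be the variety of flags
$$V_1\subset V_2\subset V_3\subset H_x,\qquad V_1=\C x,\quad x\in C,\quad \dim V_i=i.$$
It is a flag bundle over $X$, smooth and projective of dimension $6$. We regard $V_1,V_2,V_3$ and $H$ as subbundles of the trivial bundle $V$ on $Y$, and we write line bundles additively. The line bundles $h_i=\det V_i^*$ are globally generated, and $F'$ identifies $V/H$ with $(d-1)h_1$.

Put $N=(V_2/V_1)^{\otimes2}\otimes V_1^{*}$. A basis $x,u$ of $V_2$ with $x\in V_1$ determines a generator of $N$, which we denote by $u^2/x$. The last equation of \eqref{eq:J} determines $w$ modulo $H_x$ in terms of $x$ and $u$. Replacing $(x,u)$ by $(\lambda x,\mu u+ax)$ multiplies both $u^2/x$ and this class by $\mu^2/\lambda$. We therefore have a bundle map
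$$\mathrm{II}:N\to V/H,\qquad u^2/x\mapsto w\bmod H,$$
which is the second fundamental form of $X$. Define a subbundle of rank two
$$E=\{(n,\bar w)\in N\oplus V/V_3:\ \bar w\equiv\mathrm{II}(n)\bmod H\}.$$
It fits into an exact sequence $0\to H/V_3\to E\to N\to0$, where
\begin{equation}\label{eq:roots}
N=3h_1-2h_2,\qquad H/V_3=h_3-(d-1)h_1 .
\end{equation}

Let $W\to Y$ be the $\bP^1$-bundle of lines in $E$, so that $\dim W=7$. Let $\zeta$ be the dual of its tautological line bundle. Omitting pullbacks from the notation, we set
$$M=\zeta+h_3+3h_1,\qquad A=2h_2+h_3 .$$

\begin{proposition}\label{prop:big}
If $d\geq68$, then $M-10h_1$ is big on $W$.
\end{proposition}

\begin{proof}
The line bundle $\zeta$ is a quotient of $N^*\oplus(V/V_3)^*$. Since $V/V_3$ has rank two and determinant $h_3$, we have $(V/V_3)^*(h_3)\simeq V/V_3$. So $M$ is a quotient of the globally generated bundle $A\oplus(V/V_3)(3h_1)$, and $M$ is nef.

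The bundle $E(\zeta)$ has a nowhere vanishing section, so its second Chern class is zero. By \eqref{eq:roots}, this reads
$$(M-A)\big(M-(d+2)h_1\big)=0 .$$
We may therefore replace $M$ by $A$ in any product with $M-(d+2)h_1$:
$$M^6\big(M-(d+2)h_1\big)=A^6\big(M-(d+2)h_1\big)=\int_YA^6 .$$
The last equality holds because $A$ and $h_1$ come from $Y$, while $M$ has degree one on the fibers of $W\to Y$.

Now $A$ is the pullback of an ample class under the map $(V_2,V_3)$ from $Y$ to a product of two Grassmannians. This map is generically finite, because a general tangent line of $X$ meets $X$ in finitely many points. Hence $\int_YA^6>0$, and
$$M^7>(d+2)\,M^6h_1\geq 7\,M^6\cdot(10h_1).$$
Theorem \ref{thm:morse} gives the result.
\end{proof}

\subsection{From sections to operators}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:big} and Kodaira's lemma, for some $m\geq1$ there is a nonzero section $\sigma$ on $W$ of
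$$m(M-10h_1)-h_1=m\zeta+mh_3-(7m+1)h_1 .$$
A point $j=(x,u,v,w)\in J^\circ$ determines the flag $\langle x\rangle\subset\langle x,u\rangle\subset\langle x,u,v\rangle$ and the nonzero vector
$$\nu(j)=(u^2/x,\ w\bmod V_3)\in E.$$
The morphism $J^\circ\to W$, $j\mapsto[\nu(j)]$, is dominant, since it reaches every line of $E$ other than $H/V_3$. Thus
$$Q(j)=\Big\langle\sigma([\nu(j)]),\ \nu(j)^{\otimes m}\otimes(x\wedge u\wedge v)^{\otimes m}\otimes x^{\otimes(-7m-1)}\Big\rangle$$
is a nonzero regular function on $J^\circ$. It extends to the smooth variety $J$, because $J\setminus J^\circ$ has codimension $2$.

An element $\gamma\in\Gamma$ with $\lambda(\gamma)=\lambda$ multiplies $\nu(j)$, $x\wedge u\wedge v$ and $x$ by $\lambda$, $\lambda^3$ and $\lambda$ respectively. So $Q$ is an operator of degree $m+3m-(7m+1)=-3m-1$. Rescaling $v$ affects only the factor $x\wedge u\wedge v$, so $Q$ has weight $m$.
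\end{proof}

\section{The main result: maps from $\C^2$ to very general threefolds in $\bP^4$}\label{S:P4}

\subsection{Operators on the universal family}
We now let the equation vary, and write $J_F$ instead of $J$. Let $\cJ$ be the variety of pairs $(F,j)$, where $F$ is a form of degree $d$ defining a smooth hypersurface and $j\in J_F$. It is smooth, since $F'(x)\neq0$. An operator of degree $\delta$ on $\cJ$ is a regular function satisfying \eqref{eq:inv} for each $F$.

\begin{lemma}\label{lem:ext}
If the coefficients of $F$ are algebraically independent over $\Q$, then every operator on $J_F$ is the restriction of an operator of the same degree on $\cJ$.
\end{lemma}

\begin{proof}
Let $R$ be the polynomial ring over $\Q$ in the coefficients of a form of degree $d$. The equations \eqref{eq:J} define a model $\cJ_\Q$ of $\cJ$, which is a scheme over $R$. Its operators of degree $\delta$ form the kernel of the $R$-linear map
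$$\cO(\cJ_\Q)\to\cO(\cJ_\Q\times\Gamma_\Q),\qquad P\mapsto P(j\gamma)-\lambda(\gamma)^\delta P(j).$$
Evaluation at $F$ is a homomorphism $R\to\C$, and the corresponding base change of $\cJ_\Q$ is $J_F$. By hypothesis this homomorphism factors through the fraction field of $R$, so it is flat. Global sections and kernels commute with flat base change. Hence every operator of degree $\delta$ on $J_F$ is a $\C$-linear combination of restrictions of operators of degree $\delta$ on $\cJ_\Q$.
\end{proof}

\subsection{Vector fields on the space of partial jets}
We write a tangent vector to $\cJ$ as a pair $(G,j')$, where $G=G(y)$ is a form of degree $d$ and $j'\in V^4$. Consider the vector fields whose values at $(F,j)$ are the following.
\begin{enumerate}
\item[(a)] $\big(-F'(y)\xi y,\ \xi j\big)$, for $\xi\in\End V$.
\item[(b)] $(F,0)$.
\item[(c)] $(G_j,0)$, where
$$G_j(y)=\alpha(x\wedge y)^3\,q(y)\quad\text{or}\quad G_j(y)=\alpha(x\wedge y)\,\beta(x\wedge u\wedge y)\,q(y).$$
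Here $\alpha\in\bigwedge^2V^*$ and $\beta\in\bigwedge^3V^*$ are fixed, and $q$ is a fixed form of degree $d-3$ or $d-2$ respectively.
\end{enumerate}
The fields of the first kind in (c) are a homogeneous version of the first family of \cite{Pau}.

\begin{proposition}\label{prop:fields}
These vector fields are tangent to $\cJ$. They send operators of degree $\delta$ to operators of degree $\delta$ or $\delta+3$. They span the tangent space of $\cJ$ at every point $(F,j)$ such that $j\in J_F^\circ$ and $F''(x)(u,u)\neq0$.
\end{proposition}

\begin{proof}
The fields (a) and (b) come from the action of $GL(V)\times\C^*$ on $\cJ$ given by $(g,\mu)\cdot(F,j)=(\mu F\circ g^{-1},gj)$. This action commutes with $\Gamma$, so they preserve the operators of each degree.

For (c), substitute $y=x+su+tv+\frac12s^2w$. Then $\alpha(x\wedge y)\in(s,t)$ and $\beta(x\wedge u\wedge y)\in(s^2,t)$, so $G_j(y)\in(s^3,st,t^2)$. Since \eqref{eq:J2} is linear in $F$, the field is tangent to $\cJ$. Moreover $G_{j\gamma}=\lambda(\gamma)^3G_j$, so it raises the degree of an operator by $3$.

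Now let $(F,j)$ be as in the last assertion. By \eqref{eq:J}, the number $c=F'(x)w$ is nonzero. Complete $x,u,v$ to a basis $x,u,v,e$ of $H_x$. Then $x,u,v,w,e$ is a basis of $V$; let $y_0,\dots,y_4$ be the dual coordinates. As $x,u,v,w$ are independent, $\xi j$ takes every value in $V^4$. It therefore suffices to obtain the tangent vectors $(G,0)$, which are those with
\begin{equation}\label{eq:G}
G(x)=G'(x)u=G'(x)v=G'(x)w+G''(x)(u,u)=0 .
\end{equation}

For such a $G$, the linear form $G'(x)$ is a combination of $y_3$ and $y_4$. The field (b) gives $(F,0)$, and $F'(x)=cy_3$. The field (a) with $\xi y=-y_4w$ gives $(y_4F'(y)w,\,0)$, and the derivative of this form at $x$ is $cy_4$. After subtracting multiples of these two vectors we may assume that $G'(x)=0$.

By \eqref{eq:G}, none of the monomials $y_0^{d-1}y_i$ $(0\leq i\leq4)$ and $y_0^{d-2}y_1^2$ then occurs in $G$. Every other monomial is divisible by $y_1^3$, or by some $y_iy_k$ with $i\geq1$ and $k\geq2$. For these indices
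$$y_i=(y_0\wedge y_i)(x\wedge y),\qquad y_k=(y_0\wedge y_1\wedge y_k)(x\wedge u\wedge y),$$
so each monomial of $G$ is the value of a field of type (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Maps into an algebraic surface will be excluded by two classical results.

\begin{theorem}[Ein \cite{Ein}]\label{thm:ein}
In a very general hypersurface of degree $d\geq2n$ in $\bP^n$, $n\geq3$, every irreducible subvariety of positive dimension has a desingularization of general type.
\end{theorem}

\begin{theorem}[Kobayashi--Ochiai \cite{KO}]\label{thm:ko}
A projective manifold of general type and dimension $p$ receives no meromorphic map of maximal rank from $\C^p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $X$ is very general, we may assume that it satisfies the conclusion of Theorem \ref{thm:ein} and has an equation $F$ whose coefficients are algebraically independent over $\Q$. We may also assume that $X$ is smooth and that $\det F''$ does not vanish identically on $X$. Indeed, these two conditions are Zariski open and hold for the Fermat hypersurface.

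Suppose that $f:\C^2\to X$ has maximal rank. If the Zariski closure of its image were a surface, $f$ would lift meromorphically to a desingularization of that surface, contradicting Theorems \ref{thm:ein} and \ref{thm:ko}. So the image of $f$ is Zariski dense. Let $\phi$ be a lift of $f$.

By Theorem \ref{thm:exist} and Lemma \ref{lem:factor}, there is an operator $P$ on $J_F$ of some weight $m$, of degree less than $-3m$, and with $\dim Z(P)\leq6$. By Lemma \ref{lem:ext}, it extends to an operator $\widetilde P$ of the same degree on $\cJ$.

Let $\Omega\subset\C^2$ be the dense open set where $df$ is injective and $\det F''(\phi)\neq0$. Fix $z\in\Omega$, and put
$$x=\phi(z),\qquad \Pi=\langle\phi(z),\partial_s\phi(z),\partial_t\phi(z)\rangle .$$
Then $\dim\Pi=3$. We claim that
\begin{equation}\label{eq:claim}
\{x\}\times\Pi\subset Z(P).
\end{equation}

A nondegenerate quadratic form on $\C^5$ has no isotropic subspace of dimension $3$. So the vectors $u\in\Pi$ with $F''(x)(u,u)\neq0$ are dense in $\Pi$, and it is enough to show that $(x,u)\in Z(P)$ for such a $u$. By \eqref{eq:euler}, $u$ is not a multiple of $x$. Adding a multiple of $x$ to $u$ changes neither the hypothesis nor the conclusion. After a linear change of coordinates on $\C^2$, we may thus assume that $u=\partial_s\phi(z)$.

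Let $\theta_1,\dots,\theta_k$ be fields of type (a), (b) or (c), with $0\leq k\leq m$. By Proposition \ref{prop:fields}, the restriction of $\theta_1\cdots\theta_k\widetilde P$ to $J_F$ is an operator of degree less than $-3m+3k\leq0$. By Theorem \ref{thm:van}, it vanishes at $j\phi(z)$. Since these fields span the tangent space of $\cJ$ at $(F,j\phi(z))$, the function $\widetilde P$ vanishes there to order greater than $m$, and so does its restriction $P$. Lemma \ref{lem:mult} gives $(x,u)\in Z(P)$, which proves \eqref{eq:claim}.

Finally, let $\Sigma\subset C$ be the set of points over which the fiber of $Z(P)\to C$ has dimension at least $3$. It is a constructible cone, and $\dim\Sigma\leq 6-3=3$. Its image in $X$ therefore has dimension at most $2$. By \eqref{eq:claim} this image contains $f(\Omega)$, which contradicts the Zariski density of $f(\C^2)$.
\end{proof}

\end{document}
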